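\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\title[A short proof of fixation with frozen vertices]{A short proof of fixation for $\U$-Ising and $\U$-voter dynamics with frozen vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the $\U$-Ising and $\U$-voter dynamics, a site may adopt the state shared by one of finitely many prescribed sets of nearby sites. Mar\^ech\'e studied these models on $\Z$ and $\Z^2$ when a random set of sites is frozen. For a large class of update families she proved that every site fixates at $+$ if nothing is frozen at $-$. On $\Z^2$, when few sites are frozen at $-$, she showed that the sites that have not fixated at $+$ by some deterministic time form finite clusters, and that some sites flip forever exactly when two update rules are disjoint. We give a short proof of all her main results, for both dynamics at once. The main simplification is to give the two signs separate clocks. A single pattern of rings, which does not depend on the frozen sites or on the configuration, then replaces the sequences of updates built in the original proof.
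\end{abstract}

\maketitle

\section{Introduction}

The \emph{voter model} \cite{HL} and the \emph{zero-temperature stochastic Ising model} are two dynamics in which the sites of $\Z^d$ carry a state $+$ or $-$ and imitate their neighbors. A basic question about them is whether a given site settles down. We say that a site has \emph{fixated at $+$ at time $t$} if it is at $+$ at all times $t'\geq t$, and that it \emph{fixates at $+$} if this holds for some $t$. A site that changes state infinitely often is a \emph{flipper}. For the Ising model with independent initial states, all sites fixate at $+$ if $d\geq2$ and the density of $+$ is close to $1$ \cite{FSS}, and all sites are flippers if $d=2$ and this density is $1/2$ \cite{NNS}.

The first of these results relies on \emph{bootstrap percolation}, whose general form is as follows. An \emph{update family} $\U$ is a finite nonempty collection of finite nonempty subsets of $\Z^d\setminus\{0\}$, called \emph{rules}. Starting from a set $A$ of infected sites, one repeatedly infects every site $x$ such that $x+X$ is infected for some $X\in\U$. We write $[A]$ for the set of sites that are eventually infected. After the two-dimensional families had been classified in \cite{BSU,BBPS}, Morris \cite{Morris} proposed analogues of the Ising and voter models for an arbitrary update family. Blanquicett \cite{Blanquicett} proved fixation from a high initial density of $+$ for some of them. We consider these models in a random environment.

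\begin{definition}\label{def_model}
Let $\rho^+,\rho^-\geq0$ with $\rho^++\rho^-<1$. Independently of the others, each site is put in a set $\Phi^+$ with probability $\rho^+$, in a set $\Phi^-$ with probability $\rho^-$, and is otherwise \emph{unfrozen}. For $s\in\{-,+\}$, the sites of $\Phi^s$ are \emph{frozen} in state $s$ at all times. The initial states of the unfrozen sites have an arbitrary law $\mu$, which may depend on $(\Phi^+,\Phi^-)$. An unfrozen site $x$ in state $-s$ switches to $s$
\begin{itemize}
\item in the \emph{$\U$-Ising dynamics}, at rate $1$ if $x+X$ is entirely at $s$ for some $X\in\U$, and at rate $0$ otherwise;
\item in the \emph{$\U$-voter dynamics}, at a rate equal to the proportion of rules $X\in\U$ such that $x+X$ is entirely at $s$.
\end{itemize}
\end{definition}

For the classical Ising model with frozen vertices, Damron, Eckner, Kogan, Newman and Sidoravicius \cite{DEKNS} proved that all sites fixate at $+$ if $\rho^+>0=\rho^-$, and that the sites that do not fixate at $+$ do not percolate if $\rho^-$ is small. Mar\^ech\'e \cite{Mareche} extended this to a large class of update families in dimension $2$, showed that percolation already fails at a deterministic time, and determined which of these families have flippers. She also treated dimension $1$. We know of no other proof of her theorems.

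Here we reprove them in full by a shorter argument. The only nontrivial result we quote is a statement about bootstrap percolation (Theorem \ref{thm_input}), on which \cite{Mareche} also relies. As a by-product, fixation for $\rho^-=0$ is obtained under a weaker assumption on $\rho^+$ (Remark \ref{rem_qc}).

Section \ref{sec_results} states the results and compares our proof with the earlier ones. Section \ref{sec_droplets} contains the geometry, and Section \ref{sec_pinning} a criterion for fixation. We prove the two-dimensional theorems in Sections \ref{sec_fixation} and \ref{sec_flippers}, and the one-dimensional ones in Section \ref{sec_dim1}.

\section{Notation and results}\label{sec_results}

Theorems \ref{thm_fix1}--\ref{thm_flip} are those of \cite{Mareche}. Each of them holds for both dynamics and for every initial law $\mu$. We fix an integer $r\geq1$ such that $\|y\|_2\leq r$ for all $y\in X\in\U$. The \emph{$r$-components} of a set of sites are its connected components when $x$ and $y$ are joined whenever $\|x-y\|_\infty\leq r$.

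\subsection{One-dimensional case}

A family on $\Z$ is \emph{supercritical} if one of its rules consists only of positive integers or only of negative integers.

\begin{theorem}\label{thm_fix1}
Let $d=1$, let $\U$ be supercritical, and let $\rho^+>0=\rho^-$. Then almost surely every site fixates at $+$.
\end{theorem}

\begin{theorem}\label{thm_flip1}
Let $d=1$ and $\rho^+,\rho^->0$. Almost surely, there are infinitely many flippers if two rules of $\U$ are disjoint, and there are none otherwise.
\end{theorem}

\subsection{Two-dimensional case}

A direction $u\in S^1$ is \emph{stable} if every rule contains a site $y$ with $\langle y,u\rangle\geq0$. Following \cite{BSU}, a family is \emph{supercritical} if some open semicircle contains no stable direction, \emph{subcritical} if every semicircle contains infinitely many stable directions, and \emph{critical} in the remaining case.

Let $B_n=\{-n,\dots,n\}^d$, and let $A_q$ contain each site of $\Z^2$ independently with probability $q$. As in \cite{Hartarsky}, set
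\[
\theta_n(q)=\PP\big(0\notin[A_q\cap B_n]\big),\qquad
\tilde q_c(\U)=\inf\Big\{q\in[0,1]\ \Big|\ \sum_n n\,\theta_n(q)<\infty\Big\}.
\]
We work under the assumption of \cite{Mareche}:
\[
(\mathcal C):\qquad
\begin{array}{rl}
&\U\text{ is subcritical and }\tilde q_c(\U)<\rho^+<1,\\
\text{or}&\U\text{ is critical and }0<\rho^+<1,\\
\text{or}&\U\text{ is supercritical, no two of its rules are disjoint, and }0<\rho^+<1.
\end{array}
\]

\begin{theorem}\label{thm_fix}
Let $d=2$ and assume $(\mathcal C)$. If $\rho^-=0$, then almost surely every site fixates at $+$.
\end{theorem}

\begin{theorem}\label{thm_comp}
Let $d=2$ and assume $(\mathcal C)$. There are constants $\rho_0^->0$ and $T<\infty$, depending only on $\U$ and $\rho^+$, with the following property. If $0\leq\rho^-\leq\rho_0^-$, then almost surely, for all $t\geq T$, the set of sites that have not fixated at $+$ at time $t$ has only finite $r$-components. In particular, its nearest-neighbor components are finite.
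\end{theorem}

\begin{theorem}\label{thm_flip}
Let $d=2$, assume $(\mathcal C)$, and let $0<\rho^-\leq\rho_0^-$. Almost surely, there are infinitely many flippers if two rules of $\U$ are disjoint, and there are none otherwise.
\end{theorem}

When the unfrozen sites start at $-$, only the sites of $[\Phi^+]$ can ever be at $+$, so any proof needs some information on bootstrap percolation. We use the following.\footnote{This is quoted in \cite{Mareche} for critical families. The supercritical case follows from the critical one. Indeed, if $\U$ is supercritical, let $\U'$ consist of the sets $X\cup Y$, where $X\in\U$ and $Y$ is a pair of neighbors of $0$. The stable directions of $\U'$ are those of $\U$ and the four axis directions, so $\U'$ is critical. Every infection allowed by $\U'$ is allowed by $\U$, so $\tilde q_c(\U)\leq\tilde q_c(\U')$.}

\begin{theorem}[Hartarsky {\cite[Theorem 3.1]{Hartarsky}}]\label{thm_input}
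If a two-dimensional update family $\U$ is not subcritical, then $\tilde q_c(\U)=0$.
\end{theorem}

\subsection{Outline of the proofs}

We attach separate clocks to the switches to $+$ and to the switches to $-$. From time to time, a given finite set undergoes a \emph{sweep}, during which its clocks of one sign ring many times and the others are silent. Whatever the configuration, a sweep carries out bootstrap percolation for that sign inside the set (Lemma \ref{lem_sweep}). Next, we say that the frozen sites \emph{pin} a set $S$ if they infect it and $S$, once at $+$, protects itself. One sweep makes a pinned set fixate (Lemma \ref{lem_pin}), and large boxes are very likely to be pinned (Proposition \ref{prop_pin}). Theorem \ref{thm_fix} is then immediate, and Theorem \ref{thm_comp} follows by counting paths. One sweep of sign $-$ rules out finite components of flippers when the rules pairwise intersect, which gives Theorem \ref{thm_flip}.

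Several ideas are borrowed. Boxes with frozen corners, and the direct route from them to fixation, come from \cite{DEKNS}. From \cite{Mareche} we take the nested polygons with frozen corners, the observation that pairwise intersecting rules protect infected sites, the flippers produced by disjoint rules, and the idea of pushing a finite component towards $-$ first. Both papers use a block argument. Sweeps are close to the fixing words of Boolean network theory \cite{AGRS}, and Lemma \ref{lem_flip} is a version of the known fact that a monotone Boolean network can reach a fixed point from any state (see \cite{MRRS}).

The gain over \cite{Mareche} is as follows.
\begin{itemize}
\item That paper builds four sequences of updates, each adapted to the current configuration, and bounds their conditional probabilities. Sweeps replace all four. They depend only on the clocks, so no conditioning is needed, and the events in the block argument do not involve the evolution.
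\item The argument excluding flippers becomes one paragraph, with no auxiliary bootstrap processes and no notion of ``well fixed'' site.
\item One family of polygons suffices, with no case analysis on the number of sides. The second family, used there to confine the infection, is avoided by choosing the constants in two steps.
\item The exponential decay theorem \cite[Theorem 3.5]{Hartarsky} is not used, nor is a separate growth construction for supercritical families.
\end{itemize}

\subsection{Notation}\label{sec_notation}

For each $x\in\Z^d$, $X\in\U$ and $s\in\{-,+\}$, let the \emph{clock} $(x,X,s)$ be a Poisson process of intensity $1/|\U|$. The clocks are independent of each other, of $(\Phi^+,\Phi^-)$ and of the initial states. Suppose that $(x,X,s)$ rings and that $x$ is unfrozen. In the voter case, $x$ is set to $s$ if $x+X$ is entirely at $s$. In the Ising case, $x$ is set to $s$ if $x+X'$ is entirely at $s$ for some $X'\in\U$. This standard graphical construction has the rates of Definition \ref{def_model}, and bounded rates of finite range determine the law of the process \cite[Chapter I]{Liggett}. We discard the null event that two clocks ring simultaneously. Only the following two properties will be used.
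\begin{itemize}
\item[(D1)] A site $x$ switches to $s$ only if it is unfrozen, one of the clocks $(x,\cdot,s)$ rings, and $x+X$ is entirely at $s$ for some $X\in\U$.
\item[(D2)] If $x$ is unfrozen and $x+X$ is entirely at $s$ when $(x,X,s)$ rings, then $x$ is at $s$ after the ring.
\end{itemize}

For $A,\Lambda\subset\Z^d$, let $[A]_\Lambda$ be the result of bootstrap percolation inside $\Lambda$. This is the smallest set $W\subset\Lambda$ that contains $A\cap\Lambda$ and contains every $x\in\Lambda$ such that $x+X\subset W$ for some $X\in\U$. It increases with $A$ and with $\Lambda$. Since the rules are finite, every finite subset of $[A]$ lies in $[A]_\Lambda$ for some finite $\Lambda$.

\section{Non-supercritical update families: droplets}\label{sec_droplets}

We construct polygons $D_j$ which a $-$ can enter only through a set of corners $C_j$ of bounded size.

\begin{lemma}\label{lem_droplets}
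Let $d=2$ and let $\U$ not be supercritical. There are positive integers $\lambda,m$ and sets $C_j\subset D_j\subset\Z^2$, $j\geq1$, such that
\begin{enumerate}
\item[(i)] $B_L\subset D_j\subset B_{\lambda L}$ whenever $2L<j\leq3L$;
\item[(ii)] the sets $C_j$ are pairwise disjoint and have at most $m$ sites each;
\item[(iii)] $x+X$ meets $D_j$ for all $x\in D_j\setminus C_j$ and $X\in\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every open semicircle contains a stable direction, so the open sets $\{w\in S^1\mid\langle w,v\rangle>0\}$, with $-v$ stable, cover $S^1$. By compactness, there are a finite set $V$ of such vectors $v$ and a constant $c>0$ with $\max_{v\in V}\langle x,v\rangle\geq c\|x\|_2$ for all $x\in\mathbb R^2$. Set
\begin{align*}
D_j&=\{x\in\Z^2\mid\langle x,v\rangle\leq jr\text{ for all }v\in V\},\\
C_j&=\{x\in D_j\mid\langle x,v\rangle>(j-1)r\text{ for at least two }v\in V\}.
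\end{align*}
Then (i) holds with $\lambda=\lceil3r/c\rceil$.

The $C_j$ are disjoint because $C_j\subset D_j\setminus D_{j-1}$. Two vectors $v,v'$ witnessing $x\in C_j$ both have a positive scalar product with $x$, so they are not opposite, and hence are linearly independent. The conditions $\langle x,v\rangle,\langle x,v'\rangle\in((j-1)r,jr]$ then place $x$ in a parallelogram which, up to translation, depends only on $v$ and $v'$. This proves (ii).

Finally, let $x\in D_j\setminus C_j$ and $X\in\U$. Choose $v\in V$ such that $\langle x,v'\rangle\leq(j-1)r$ for all $v'\in V\setminus\{v\}$. As $-v$ is stable, some $y\in X$ satisfies $\langle y,v\rangle\leq0$. Since also $\langle y,v'\rangle\leq r$ for all $v'$, we get $x+y\in D_j$.
\end{proof}

\section{Regions that fixate: sweeps and pinned sets}\label{sec_pinning}

The dimension is arbitrary until Proposition \ref{prop_pin}.

\begin{definition}
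Let $\Lambda\subset\Z^d$ be finite and $s\in\{-,+\}$.
\begin{itemize}
\item For an integer $n\geq1$, cut the time interval $(n-1,n]$ into $|\Lambda|+1$ equal parts. The interval is an \emph{$s$-sweep of $\Lambda$} if, for all $x\in\Lambda$ and $X\in\U$, the clock $(x,X,s)$ rings in every part and the clock $(x,X,-s)$ rings in none.
\item The set $\Lambda$ is \emph{$s$-saturated} at time $t$ if, at that time, every unfrozen $x\in\Lambda$ for which some $x+X$, $X\in\U$, lies in $\Lambda$ and is entirely at $s$, is itself at $s$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem_sweep}
A finite set $\Lambda$ is $s$-saturated at some time in each of its $s$-sweeps. Almost surely, for all finite $\Lambda$ and both signs $s$, there are arbitrarily large times at which $\Lambda$ is $s$-saturated.
\end{lemma}

\begin{proof}
By (D1), during an $s$-sweep the sites of $\Lambda$ can only switch to $s$, so there are at most $|\Lambda|$ switches in $\Lambda$. In one of the $|\Lambda|+1$ parts there is therefore no switch in $\Lambda$, and by (D2) the set $\Lambda$ is $s$-saturated throughout this part. The intervals $(n-1,n]$ are $s$-sweeps of $\Lambda$ independently and with the same positive probability, and there are countably many finite sets. This gives the second claim.
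\end{proof}

\begin{definition}
Let $A,B\subset\Z^d$ and let $\Lambda\subset\Z^d$ be finite. We say that \emph{$A$ pins $B$ in $\Lambda$} if there is a set $S$ with $B\subset S\subset[A]_\Lambda$ such that
\begin{equation}\label{eq_shield}
(x+X)\cap S\neq\emptyset\qquad\text{for all }x\in S\setminus A\text{ and }X\in\U.
\end{equation}
We say that \emph{$A$ pins $B$} if it does so in some finite $\Lambda$. Enlarging $A$ or $\Lambda$ preserves these properties.
\end{definition}

\begin{lemma}\label{lem_pin}
Suppose that $\Phi^+$ pins $B$ in $\Lambda$, that $\Lambda\cap\Phi^-=\emptyset$, and that $\Lambda$ is $+$-saturated at time $t$. Then all sites of $B$ have fixated at $+$ at time $t$.
\end{lemma}

\begin{proof}
By saturation, $[\Phi^+]_\Lambda$ is entirely at $+$ at time $t$, and hence so is the finite set $S$ of the definition. By (D1), the first site $x\in S$ to switch to $-$ afterwards would lie outside $\Phi^+$ and have some $x+X$ entirely at $-$. This contradicts \eqref{eq_shield}.
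\end{proof}

\begin{proposition}\label{prop_pin}
Let $d=2$ and assume $(\mathcal C)$. There is an integer $\kappa=\kappa(\U)$ such that
\[
\PP\big(\Phi^+\cap B_{\kappa L}\text{ pins }B_L\big)\longrightarrow1\qquad\text{as }L\to\infty.
\]
\end{proposition}

\begin{proof}
Take $\lambda$ from Lemma \ref{lem_droplets} if $\U$ is not supercritical, and $\lambda=1$ otherwise. Put $\kappa=\lambda+1$ and $A=\Phi^+\cap B_{\kappa L}$.

By $(\mathcal C)$ and Theorem \ref{thm_input}, we have $\rho^+>\tilde q_c(\U)$. Since $\theta_n(q)$ is nonincreasing in $q$ and in $n$, the series $\sum_nn\theta_n(\rho^+)$ converges, and $L^2\theta_L(\rho^+)\leq4\sum_{n\geq L/2}n\theta_n(\rho^+)\to0$. Every $x\in B_{\lambda L}$ satisfies $x+B_L\subset B_{\kappa L}$, so
\[
\PP\big(B_{\lambda L}\not\subset[A]\big)\leq(2\lambda L+1)^2\,\theta_L(\rho^+)\longrightarrow0.
\]
We may thus assume that $B_{\lambda L}\subset[A]_\Lambda$ for some finite $\Lambda$.

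If $\U$ is supercritical, take $S=[A]_\Lambda$. Each $x\in S\setminus A$ was infected through some $x+X_0\subset S$, and by $(\mathcal C)$ every rule meets $X_0$. Hence \eqref{eq_shield} holds.

If $\U$ is not supercritical, Lemma \ref{lem_droplets}(ii) shows that with probability at least $1-(1-(\rho^+)^m)^L$ there is $j\in(2L,3L]$ with $C_j\subset\Phi^+$. Then $C_j\subset A$ by (i), and $S=D_j$ works by (i) and (iii).
\end{proof}

\section{Fixation at $+$: proof of Theorems \ref{thm_fix} and \ref{thm_comp}}\label{sec_fixation}

\begin{proof}[Proof of Theorem \ref{thm_fix}]
By Proposition \ref{prop_pin} and translation invariance, almost surely $\Phi^+$ pins $\{x\}$ for every site $x$. Since $\Phi^-=\emptyset$, Lemmas \ref{lem_sweep} and \ref{lem_pin} show that every site fixates at $+$.
\end{proof}

\begin{remark}\label{rem_qc}
For subcritical families, Theorem \ref{thm_fix} holds as soon as $\rho^+>q_c(\U)$, where $q_c(\U)=\inf\{q\mid[A_q]=\Z^2\text{ a.s.}\}$. Indeed, $[\Phi^+]=\Z^2$ almost surely in that case, so the last paragraph of the proof of Proposition \ref{prop_pin}, with $A=\Phi^+$, shows that $\Phi^+$ pins $B_L$ with probability tending to $1$. One has $q_c\leq\tilde q_c$, and equality is conjectured in \cite{Hartarsky}.
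\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_comp}]
Write $\varepsilon_k=2^{-10(4k+1)^2}$. We choose the constants in two steps.

First, use Proposition \ref{prop_pin} to fix $L\geq r$ such that the events
\[
E_z=\{\Phi^+\cap(Lz+B_{\kappa L})\text{ does not pin }Lz+B_L\},\qquad z\in\Z^2,
\]
have probability at most $\varepsilon_\kappa$. Since $B_{\kappa L}$ has finitely many subsets, there is an integer $R\geq1$ such that each of them that pins $B_L$ does so in $B_R$.

Second, fix a small $\rho_0^-\in(0,1-\rho^+)$ and a large integer $T$ such that, for all $\rho^-\leq\rho_0^-$, the events
\[
E'_z=\{Lz+B_R\text{ meets }\Phi^-\text{, or has no $+$-sweep within }(0,T]\},\qquad z\in\Z^2,
\]
have probability at most $\varepsilon_R$. The law of $\Phi^+$ does not involve $\rho^-$, so all these constants depend only on $\U$ and $\rho^+$.

Call $z$ \emph{bad} if $E_z$ or $E'_z$ occurs. If $z$ is not bad, then by Lemmas \ref{lem_sweep} and \ref{lem_pin} the whole block $Lz+B_L$ has fixated at $+$ at time $T$. A site $x$ lies in the block of index $(\lfloor x_1/L\rfloor,\lfloor x_2/L\rfloor)$, and since $L\geq r$, two sites at sup distance at most $r$ have indices at sup distance at most $1$. Hence an infinite $r$-component of sites that have not fixated at $+$ at time $T$ would yield an infinite self-avoiding path of bad indices, with steps of sup norm $1$. We show that almost surely there is no such path.

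Events $E_z$ whose indices are at mutual sup distance greater than $2\kappa$ depend on disjoint boxes, so they are independent. From any finite $I\subset\Z^2$ one can greedily select at least $|I|/(4\kappa+1)^2$ such indices. The same applies to the $E'_z$ with $R$ in place of $\kappa$. Therefore
\[
\PP\Big(\bigcap_{z\in I}E_z\Big)\leq2^{-10|I|}\qquad\text{and}\qquad\PP\Big(\bigcap_{z\in I}E'_z\Big)\leq2^{-10|I|}.
\]
A path of $n$ bad indices contains a set $I$ of at least $n/2$ indices for which one of these two intersections occurs. From a given starting point there are at most $8^n$ paths with $n$ indices, and each has $2^n$ subsets. The probability that one of these paths consists of bad indices is thus at most $8^n\cdot2^n\cdot2\cdot2^{-5n}=2^{1-n}$, which tends to $0$. As there are countably many starting points, the theorem holds for $t=T$. It follows for all $t\geq T$, because the set of sites that have not fixated at $+$ decreases with time.
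\end{proof}

\section{Flippers: proof of Theorem \ref{thm_flip}}\label{sec_flippers}

Both lemmas of this section hold in any dimension.

\begin{lemma}\label{lem_disjoint}
If $\rho^+,\rho^->0$ and $\U$ has two disjoint rules $X,X'$, then almost surely there are infinitely many flippers.
\end{lemma}

\begin{proof}
The event that $x$ is unfrozen, $x+X\subset\Phi^+$ and $x+X'\subset\Phi^-$ has a fixed positive probability and depends only on $x+B_r$. Almost surely it occurs for infinitely many $x$. By (D2), such a site is at $+$ after each ring of $(x,X,+)$ and at $-$ after each ring of $(x,X',-)$.
\end{proof}

\begin{lemma}\label{lem_flip}
If no two rules of $\U$ are disjoint, then almost surely the set of flippers has no finite $r$-component.
\end{lemma}

\begin{proof}
Suppose that $F\neq\emptyset$ is such a component, and let $\Lambda=F+B_r$. The finitely many sites of $\Lambda\setminus F$ are not flippers. By Lemma \ref{lem_sweep}, there is therefore a time $t$ at which $\Lambda$ is $(-)$-saturated and after which no site of $\Lambda\setminus F$ switches. Let $S$ be the set of sites of $\Lambda$ that are at $+$ at time $t$. By saturation, $x+X$ meets $S$ for all $x\in S\cap F$ and $X\in\U$. So by (D1) no site of $S$ can be the first of $S$ to switch after time $t$, and $S$ stays at $+$ forever. In particular $S$ contains no flipper, so $F$ is entirely at $-$ at time $t$. The first site $x\in F$ to switch after time $t$ then switches to $+$, and by (D1) it has $x+X_0\subset S$ for some rule $X_0$. Every rule $X$ meets $X_0$, so $x+X$ is never again entirely at $-$. Thus $x$ stays at $+$, although it is a flipper.
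\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_flip}]
If two rules are disjoint, apply Lemma \ref{lem_disjoint}. Otherwise, every $r$-component of the set of flippers is finite by Theorem \ref{thm_comp}, so this set is empty by Lemma \ref{lem_flip}.
\end{proof}

\section{One-dimensional case: proof of Theorems \ref{thm_fix1} and \ref{thm_flip1}}\label{sec_dim1}

Since $\rho^+>0$, almost surely every site of $\Z$ lies in a finite interval $\Lambda$ whose first $r$ sites and last $r$ sites belong to $\Phi^+$.

\begin{proof}[Proof of Theorem \ref{thm_fix1}]
For such an interval, $x+X\subset\Lambda$ for all $x\in\Lambda\setminus\Phi^+$ and $X\in\U$. Thus $S=\Lambda$ satisfies \eqref{eq_shield} with $A=\Phi^+$. A rule made of positive integers infects $\Lambda$ from right to left, and a rule made of negative integers infects it from left to right, so $[\Phi^+]_\Lambda=\Lambda$. Hence $\Phi^+$ pins $\Lambda$, and Lemmas \ref{lem_sweep} and \ref{lem_pin} apply.
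\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_flip1}]
An $r$-component of flippers cannot cross $r$ consecutive frozen sites, so all these components are finite. The result follows from Lemmas \ref{lem_disjoint} and \ref{lem_flip}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGRS} J. Aracena, M. Gadouleau, A. Richard and L. Salinas, \emph{Fixing monotone Boolean networks asynchronously}, arXiv:1802.02068.

\bibitem{BBPS} P. Balister, B. Bollob\'as, M. Przykucki and P. Smith, \emph{Subcritical $\U$-bootstrap percolation models have non-trivial phase transitions}, Trans. Amer. Math. Soc. 368 (2016), 7385--7411.

\bibitem{Blanquicett} D. Blanquicett, \emph{Fixation for two-dimensional $\U$-Ising and $\U$-voter dynamics}, J. Stat. Phys. 182 (2021); arXiv:2003.02420.

\bibitem{BSU} B. Bollob\'as, P. Smith and A. Uzzell, \emph{Monotone cellular automata in a random environment}, Combin. Probab. Comput. 24 (2015), 687--722.

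\bibitem{DEKNS} M. Damron, S. M. Eckner, H. Kogan, C. M. Newman and V. Sidoravicius, \emph{Coarsening dynamics on $\Z^d$ with frozen vertices}, J. Stat. Phys. 160 (2015), 60--72; arXiv:1410.0619.

\bibitem{FSS} L. R. Fontes, R. H. Schonmann and V. Sidoravicius, \emph{Stretched exponential fixation in stochastic Ising models at zero temperature}, Comm. Math. Phys. 228 (2002), 495--518.

\bibitem{Hartarsky} I. Hartarsky, \emph{$\U$-bootstrap percolation: critical probability, exponential decay and applications}, Ann. Inst. Henri Poincar\'e Probab. Stat. 57 (2021), 1255--1280; arXiv:1806.11405.

\bibitem{HL} R. A. Holley and T. M. Liggett, \emph{Ergodic theorems for weakly interacting infinite systems and the voter model}, Ann. Probab. 3 (1975), 643--663.

\bibitem{Liggett} T. M. Liggett, \emph{Interacting Particle Systems}, Springer, 1985.

\bibitem{Mareche} L. Mar\^ech\'e, \emph{Fixation for $\U$-Ising and $\U$-voter dynamics with frozen vertices}, arXiv:2402.07807 (2024).

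\bibitem{MRRS} T. Melliti, D. Regnault, A. Richard and S. Sen\'e, \emph{Asynchronous simulation of Boolean networks by monotone Boolean networks}, arXiv:1606.05172.

\bibitem{Morris} R. Morris, \emph{Bootstrap percolation, and other automata}, European J. Combin. 66 (2017), 250--263.

\bibitem{NNS} S. Nanda, C. M. Newman and D. L. Stein, \emph{Dynamics of Ising spin systems at zero temperature}, in On Dobrushin's Way, Amer. Math. Soc. Transl. Ser. 2, vol. 198 (2000), 183--194.

\end{thebibliography}

\end{document}
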